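# Which anisotropic triangulations admit a stable conforming Stokes element?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the families of planar triangulations, closed under uniform refinement, on which some conforming Stokes element of bounded degree is uniformly inf-sup stable. They are the families that satisfy the maximum angle condition and a discrete John condition. On these meshes the Bernardi–Raugel element and all pairs $P_k$–$P_{k-2}$ are stable. In particular, it suffices that the angles stay away from $\pi$ and that neighbouring triangles have comparable diameters. No macro-element structure is needed, and aspect ratios may jump arbitrarily. We also prove stability on unstructured meshes of flat tetrahedra.

## 1. Introduction and results

Frei [1] introduced a pressure stabilisation for meshes whose anisotropy changes abruptly and which satisfy only a maximum angle condition. His motivation was that the inf-sup condition of standard Stokes elements is not robust under anisotropy. The stabilisation limits his energy error estimate to order $3/2$. We address the underlying question: on which meshes can a conforming element be stable without stabilisation?

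**Previous results.** The nonconforming Crouzeix–Raviart element is stable on every mesh [2]. For conforming elements, the results known to me require structured meshes.

- Schötzau, Schwab and Stenberg [3,4] treat edge patches and geometric tensor-product patches. Toselli and Schwab [5] treat hexahedral analogues.
- Apel and Nicaise [6] treat Bernardi–Raugel and $P_2$–$P_0$ on shape-regular macro-meshes filled with isotropic, boundary-layer and geometrically refined corner patches. Later work [7,8] relies on this mesh class.
- Braack, Lube and Röhe [9] treat quadrilateral meshes without abrupt size changes in any direction.
- Barrenechea and Wachtel [10] treat the lowest-order Taylor–Hood pair on certain edge and corner patches.
- For particular pairs, instability on corner patches is proved in [11], and instabilities are observed numerically in [10,12].

**Setting.** Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz polygon of diameter $D$. Let $\mathcal T$ be a conforming triangulation by closed triangles $K$ of diameter $h_K$, and put $h(x)=h_K$ on $K$. Balls are open, and $\|\cdot\|$ is the $L^2$ norm.

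Let $V_k\subset H_0^1(\Omega)^2$ be the continuous piecewise polynomial fields of degree at most $k$. Let $P_m$ be the discontinuous piecewise polynomials of degree at most $m$, and $P_1^c$ the continuous piecewise linear functions. With $\bar p$ the mean of $p$ over $\Omega$, set
$$S_V(p)=\sup_{v\in V}\frac{(p,\operatorname{div}v)}{\|\nabla v\|},\qquad \beta(V,Q)=\inf_{p\in Q\text{ nonconstant}}\frac{S_V(p)}{\|p-\bar p\|}.$$
A *conforming pair of degree $l$* is any pair with $V\subset V_l$ whose pressure space $Q\subset L^2(\Omega)$ contains $P_0$ or $P_1^c$. Examples are Taylor–Hood, MINI, Bernardi–Raugel and their polynomial enrichments.

Let $\Omega_r$ be the union of the triangles of diameter at most $r$.

**Definition.** Let $\Lambda\ge2$. The mesh $\mathcal T$ is *$\Lambda$-John* if for every $K$ and every $x\in\operatorname{int}K$ there is a 1-Lipschitz curve $\gamma:[0,D]\to\Omega$ with $\gamma(0)=x$ and
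$$B(\gamma(t),t/\Lambda)\subset\Omega_{\Lambda(t+h_K)}\qquad(0<t\le D).\tag{1}$$

Thus a growing ball can move away from any point without meeting triangles much longer than both itself and the starting triangle. The widths of the triangles do not enter. Uniform refinement, which splits each triangle into four through the edge midpoints, preserves (1) and all angles.

**Theorem 1 (sufficiency).** Let $k\ge2$. If $\mathcal T$ is $\Lambda$-John and all its angles are at most $\theta<\pi$, then
$$\beta(V_k,P_{k-2})\ge c\,\Lambda^{-a}.$$
Here $c=c(k,\theta,\Omega)>0$ and $a$ is an absolute constant. The same holds for the Bernardi–Raugel element.

**Theorem 2 (necessity).** Let $\mathcal F$ be any family of triangulations of $\Omega$ that is closed under uniform refinement. Suppose that each $\mathcal T\in\mathcal F$ carries a conforming pair of degree $l$ with inf-sup constant at least $\beta>0$. Then there are $\theta<\pi$ and $\Lambda<\infty$, depending only on $\beta,l,\Omega$, such that each $\mathcal T\in\mathcal F$ is $\Lambda$-John and has all angles at most $\theta$.

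For a family closed under uniform refinement, the following are therefore **equivalent**:

1. Some conforming pair of bounded degree is uniformly stable.
2. For each $k\ge2$, the pair $P_k$–$P_{k-2}$ is uniformly stable.
3. The maximum angle condition and the John condition hold uniformly.

There is a simple local criterion.

**Corollary 3.** Suppose all angles are at most $\theta<\pi$, and $h_K\le\mu h_{K'}$ whenever $K$ and $K'$ share an edge. Then $\beta(V_k,P_{k-2})\ge c(k,\theta,\mu,\Omega)>0$ for all $k\ge2$. The same holds for Bernardi–Raugel.

By Brezzi's theory, these meshes carry quasi-optimal unstabilised conforming methods of every order. In the other direction, we obtain an obstruction that applies to all conforming pairs at once.

**Corollary 4.** Cut each rectangle of the grid $\{0,\varepsilon,1\}^2$ along a diagonal. Let $\mathcal F$ consist of these meshes, $0<\varepsilon\le1/2$, and their uniform refinements (Shishkin corner meshes). No conforming pair of bounded degree is uniformly stable on $\mathcal F$. Moreover, for no $l$ and no $\beta>0$ does the weaker inequality
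$$\beta\|p-\bar p\|\le S_{V_l}(p)+\|h\nabla p\|\qquad(p\in P_1^c)$$
hold on all of $\mathcal F$.

Frei weights his stabilisation with the global mesh size, and notes that he cannot prove stability for the variant with local cell sizes. With no-slip conditions, Corollary 4 shows that no stabilisation bounded by $C\|h\nabla p\|^2$ gives uniform pressure control on all maximum-angle meshes.

**Theorem 5 (three dimensions).** Let a conforming tetrahedral mesh of a bounded connected Lipschitz polyhedron $\Omega$ satisfy:

- (i) each $K$ has three edges whose unit directions have $|\det|\ge1/\mu$ (a form of the maximum angle condition);
- (ii) each $K$ has a face containing a disc of radius $h_K/\mu$;
- (iii) $h_K\le\mu(h_{K'}+\operatorname{dist}(K,K'))$ for all $K,K'$.

Then $\beta(V_k,P_{k-3})\ge c(k,\mu,\Omega)>0$ for $k\ge3$, whatever the thicknesses of the tetrahedra.

Closure under refinement is used only for necessity. Without it, a particular pair can be stable on meshes that are not uniformly John, as the corner patches in [10] show. We do not claim that Taylor–Hood is stable on all John meshes, and we have no characterisation in three dimensions.

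**Sources of ideas.** Theorems 1 and 2 are a discrete counterpart of the relation between the divergence equation and John domains [13,14]. Lemma 6 is related to the diamond property of Das and Joseph [15]. We also use the classical moment interpolant with the directional argument of anisotropic interpolation theory [16], the duality argument for sparse operators [17], the Courant–Lebesgue lemma, and a pointwise Hardy inequality [18].

Throughout, $M$ is the Hardy–Littlewood maximal operator, which is bounded on $L^2$.

## 2. Geometry of maximum-angle meshes

In this section all angles are at most $\theta<\pi$, and constants depend on $\theta$ and $\Omega$.

A Lipschitz domain is a John domain. So there are $\Lambda_\Omega\ge2$, $T_\Omega\ge D$ and $x_\Omega\in\Omega$ such that each $x\in\Omega$ is joined to $x_\Omega$ by a 1-Lipschitz curve on $[0,T_\Omega]$ with
$$B(\gamma(t),t/\Lambda_\Omega)\subset\Omega.\tag{2}$$

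For a fixed triangle $K$ write $h=h_K$. Choose coordinates in which a longest edge is $e=[-h/2,h/2]\times\{0\}$ and $K$ lies above $e$, with height $\rho$. Then
$$[-h/4,h/4]\times[0,\rho/4]\subset K\subset[-h/2,h/2]\times[0,\rho].\tag{3}$$
The *axis* is the line $x_1=0$. The *tent* $\Delta(t)$ is the triangle with base $e$ and apex $(0,t)$.

**Lemma 6.** There is $\delta_0=\delta_0(\theta)\in(0,1/8]$ with the following property. Let $K\in\mathcal T'\subset\mathcal T$, $W=\bigcup\mathcal T'$ and $0<\delta\le\delta_0$. For each sign $\pm$, one of the following holds.

(a) $\Delta(\pm\delta h)\subset W$, and the interior of this tent contains no mesh vertex. Each triangle meeting that interior has diameter at least $h/2$, and equals or shares an edge with a triangle of diameter at most $2h$.

(b) There is an affine function $g_\pm$ with $0\le g_\pm\le2g_\pm(0)<2\delta h$ on $[-h/2,h/2]$ such that the graph of $\pm g_\pm$ over $[-h/4,h/4]$ lies in $\partial W$. The region between this graph and $e$ is covered by triangles of diameter at most $2h$.

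*Proof.* We treat the sign $+$; the other is identical. Fix $\kappa>0$ so that the apex angle of $\Delta=\Delta(\kappa h)$ exceeds $\theta$, and take $\delta_0\le\kappa/4$.

A *chord* is the intersection of $\Delta$ with the graph of an affine function $g$ satisfying $g(\pm h/2)\ge0$ and $g(0)<\kappa h$. It cuts off a *cap*, a triangle with the same apex angle as $\Delta$. We have $0\le g\le2g(0)$ on $[-h/2,h/2]$, and $\Delta(g(0))$ lies below the graph. If $g(0)<\delta h$, the chord spans $|x_1|\le h/4$.

Start with $c_0=e_0=e$ and $g_0=0$. Suppose the chord $c_{i-1}$ lies in an edge $e_{i-1}$ and $g_{i-1}(0)<\delta h$. If no triangle of $\mathcal T'$ adjoins $e_{i-1}$ from above, stop; this will be case (b).

Otherwise let $K_i$ be that triangle. Its third vertex is not in the cap, since the angle there would exceed $\theta$. If $K_i$ contains the apex, it contains the cap, and we stop. If not, the axis leaves $K_i$ at an interior point of the cap, through a second edge $e_i$. The line of $e_i$ separates the apex from $c_{i-1}$, and neither endpoint of $e_i$ is interior to the cap. Hence $e_i$ contains a chord $c_i$ lying in the cap, and the part of $\Delta$ between $c_{i-1}$ and $c_i$ lies in $K_i$. Stop if $g_i(0)\ge\delta h$, and continue otherwise.

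The process ends because $g_i(0)$ increases strictly. In the last two ways of stopping, the $K_i$ cover $\Delta(\delta h)$. Each has diameter at least $h/2$ and no vertex in $\operatorname{int}\Delta$. Both (a) and (b) now follow if $h_{K_i}\le2h$ whenever $g_i(0)<\delta h$.

For such $i$ we have $g_i\ge g_{i-1}$ on $[-h/4,h/4]$. So the angle of $K_i$ between $e_{i-1}$ and $e_i$ satisfies
$$\alpha_i\le4\,(g_i(0)-g_{i-1}(0))/h,\qquad\text{whence}\qquad\sum\alpha_i\le4\delta.$$
For small $\delta_0$, the other two angles of $K_i$ lie in $[(\pi-\theta)/2,\theta]$. By the sine rule the third edge has length at most $C\alpha_i|e_{i-1}|$. Thus $|e_i|\le h_{K_i}\le(1+C\alpha_i)|e_{i-1}|$, and $h_{K_i}\le h\exp(4C\delta_0)\le2h$ for small $\delta_0$. ∎

If (b) holds for both signs, we call the region between the two graphs the *channel*. It contains the intersection of $K$ with the axis, since $K=K_1$ on the upper side.

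**Lemma 7.** In Lemma 6, suppose a 1-Lipschitz curve starts on the axis inside $K$ and satisfies $B(\gamma(t),t/\Lambda)\subset W$ for $0<t\le h/4$. If $\delta\le1/(8\Lambda)$, then (a) holds for at least one sign.

*Proof.* Otherwise the curve stays in the channel, since it cannot meet $\partial W$. Then $\operatorname{dist}(\gamma(h/4),\partial W)<2\delta h\le h/(4\Lambda)$, a contradiction. ∎

**Lemma 8.** For $y\in K$ and $0<t\le h_K$, the set $B(y,2t)\cap\Omega$ contains a ball of radius $ct$ with no mesh vertex in it. Each triangle meeting this ball has diameter at least $h_K/2$, and equals or shares an edge with a triangle of diameter at most $2h_K$.

*Proof.* The edge $e$ subtends an angle of at least $\pi/3$ at $y$. So if $y_2\ge t$, then $K$ contains a sector at $y$ of radius $t$ and opening $\pi/3$, and we take the ball inside it.

If $y_2<t$, apply Lemma 7 with $W=\overline\Omega$, the curves (2), and $\delta=\min(\delta_0,1/(8\Lambda_\Omega))$. The resulting tent contains a ball of radius $\delta h/4$. Shrink this ball towards $(y_1,0)\in e$ by the factor $t/h$. ∎

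## 3. A Fortin operator on Lipschitz fields

On a simplex in dimension $d\in\{2,3\}$, let $\Pi_kv$ be the polynomial of degree at most $k$ that has the same vertex values as $v$ and, on each $m$-dimensional subsimplex with $1\le m\le d$, the same moments against polynomials of degree at most $k-m-1$. This standard interpolant preserves continuity, zero boundary values and affine functions. Integration by parts gives
$$(p,\operatorname{div}(v-\Pi_kv))=0\qquad(p\in P_{k-d}).$$

**Lemma 9.** Assume the maximum angle condition, in the form (i) if $d=3$. Then for $k\ge1$ and Lipschitz $v$,
$$\|\nabla\Pi_kv\|_{\infty,K}\le C\|\nabla v\|_{\infty,K}.$$
For $d=2$, the Bernardi–Raugel interpolant satisfies the same bound.

*Proof.* It suffices to prove $\|\partial_t\Pi_kv\|_{\infty,K}\le C_k\|\partial_tv\|_{\infty,K}$ for each edge direction $t$, since $d$ of these directions are uniformly independent. This estimate is affine invariant. So take the unit simplex and $\partial_t=\partial_d$.

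Put $v_0(x',x_d)=v(x',0)$, and let $u(x')$ be the interpolant of $v$ on the facet $x_d=0$. We claim that $\Pi_kv_0=u$. A subsimplex not containing the vertical edge projects bijectively onto a subsimplex of that facet, so its degrees of freedom vanish on $v_0-u$. On an $m$-dimensional subsimplex containing the vertical edge, integrating a test polynomial in $x_d$ gives a polynomial of degree at most $k-m$ on an $(m-1)$-dimensional subsimplex of the facet. So these degrees of freedom vanish too. Hence
$$\|\partial_d\Pi_kv\|_\infty=\|\partial_d\Pi_k(v-v_0)\|_\infty\le C\|v-v_0\|_\infty\le C\|\partial_dv\|_\infty.$$

For Bernardi–Raugel, write $\Pi_2v=\Pi_1v+\sum_{e'}a_{e'}b_{e'}$ with the quadratic edge bubbles $b_{e'}$. Then $|a_{e'}|\le C|e'|\,\|\nabla v\|_{\infty,K}$. Let $N_{e'}$ be the orthogonal projection onto the normal of $e'$. The interpolant is
$$\Pi_1v+\sum_{e'}N_{e'}a_{e'}b_{e'}=\Pi_1v+N_e(\Pi_2v-\Pi_1v)+\sum_{e'}(N_{e'}-N_e)a_{e'}b_{e'}.$$
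It has the same edge fluxes as $v$ and preserves affine fields. The bound follows from $|N_{e'}-N_e|\le C\rho/|e'|$ and $|\nabla b_{e'}|\le C/\rho$. ∎

## 4. Proof of Theorem 1

The operator of Section 3 is not defined on $H^1$, so Fortin's argument does not apply. We use it instead to prove a pointwise bound for the pressure. In this section $X\lesssim Y$ means $X\le C\Lambda^aY$, with $C=C(k,\theta,\Omega)$ and $a$ absolute.

Let $V$ be the velocity space, $\Pi$ its interpolant, and $p$ a discrete pressure. By the Riesz theorem there is $\tau\in\nabla V$ with $(\tau,\nabla v)=(p,\operatorname{div}v)$ for all $v\in V$, and $\|\tau\|=S_V(p)$. Extend $p$ and $\tau$ by zero. We must find a constant $c_0$ with $\|p-c_0\|_{L^2(\Omega)}\lesssim\|\tau\|$.

For $v\in C_c^\infty(\Omega)^2$ we have $(p,\operatorname{div}v)=(\tau,\nabla\Pi v)$. Apply Lemma 9 to $v$, and to $v$ minus an affine field on each triangle. This gives
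$$|(p,\operatorname{div}v)|\le C\sum_K\|\nabla v\|_{\infty,K}\int_K|\tau|,\tag{4}$$
$$|(p,\operatorname{div}v)-(\tau,\nabla v)|\le C\sum_Kh_K\|\nabla^2v\|_{\infty,K}\int_K|\tau|.\tag{5}$$

Define $q$ through its Fourier transform by $\hat q=\xi\cdot\hat\tau\xi/|\xi|^2$. Then $\|q\|\le\|\tau\|$, and $(q,\operatorname{div}\nabla\Phi)=(\tau,\nabla^2\Phi)$ for $\Phi\in C_c^\infty$. Put
$$w=p-q,\qquad f=|\tau|+|q|.$$
Fix a radial $\zeta\in C_c^\infty(B(0,1))$ of integral one. Write $\zeta_{y,s}=s^{-2}\zeta((\cdot-y)/s)$ and $u[y,s]=\int u\,\zeta_{y,s}$. Write $\langle u\rangle_E$ for the mean of $u$ over $E$.

### Step 1. Two ways to compare averages

*Moving a ball.* Let $A\ge2$, and let $y(t),s(t)$ be Lipschitz on $[0,1]$ with
$$r/A\le s\le Ar,\qquad|y'|+|s'|\le Ar,\qquad|y-x|\le Ar,\qquad B(y,s)\subset\Omega_{Ar}.$$
Then $\zeta_{y(0),s(0)}-\zeta_{y(1),s(1)}=\operatorname{div}v$ with
$$v(\xi)=\int_0^1\Big(y'+s'\,\frac{\xi-y}{s}\Big)\zeta_{y,s}(\xi)\,dt,\qquad|\nabla v|\le CA^4r^{-2}.$$
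The triangles meeting $\operatorname{supp}v$ lie in $B(x,3Ar)$. Using (4) for $p$, and estimating the two averages of $q$ directly, we get
$$|w[y(0),s(0)]-w[y(1),s(1)]|\le CA^6\langle f\rangle_{B(x,3Ar)}.\tag{6}$$

*Doubling a ball.* Suppose $B(z,2r)\subset\Omega_r$. The function $\zeta_{z,r}-\zeta_{z,2r}$ is radial about $z$ and has mean zero. It therefore equals $\operatorname{div}\nabla\Phi$ for some $\Phi\in C_c^\infty(B(z,2r))$ with $|\nabla^3\Phi|\le Cr^{-3}$. Taking $v=\nabla\Phi$ in (5) gives
$$|w[z,r]-w[z,2r]|\le Cr^{-3}\int_{B(z,3r)\cap\Omega_r}h(y)|\tau(y)|\,dy.\tag{7}$$

### Step 2. From a thin triangle to a ball

Fix $K$ and $x\in K$, and use the coordinates of Section 2. Put $\delta=\min(\delta_0,1/(8\Lambda))$. By (1) and Lemma 7, one of the tents $\Delta(\pm\delta h)$ lies in $\Omega_{2\Lambda h}$. With this sign, let
$$R_1=[-h/4,h/4]\times[0,\rho/4]\subset K,\qquad R_2=[-h/4,h/4]\times(\pm[0,\delta h/2]).$$
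The union $R_1\cup R_2$ is a rectangle in $\Omega_{2\Lambda h}$. Put $s=\delta h/8$. Choose a point $z$, interior to some triangle, with $B(z,s)\subset R_2$. Then $|x-z|\le2h$.

Let $\psi=a(x_1)b(x_2)$, where $a=h^{-1}\tilde a(\cdot/h)$ and $b=\rho^{-1}\tilde b(\cdot/\rho)$. Here $\tilde a\in C_c^\infty(-\frac14,\frac14)$ and $\tilde b\in C_c^\infty(0,\frac14)$ are fixed functions of integral one. Let $b_0$ be a bump of integral one, scaled to the vertical side of $R_2$. Then
$$\psi-\zeta_{z,s}=a\,(b-b_0)+(a\,b_0-\zeta_{z,s}).$$

The first term is the divergence of $\big(0,\ a(x_1)\int_{-\infty}^{x_2}(b-b_0)\big)$. This field is supported in $R_1\cup R_2$. Its gradient is $\lesssim|K|^{-1}$ on $K$ and $\lesssim h^{-2}$ on every other triangle.

The second term is a smooth function $g$ of mean zero, compactly supported in the interior of $R_2$, with $|\nabla g|\lesssim h^{-3}$. It is the divergence of a field supported there with gradient $\lesssim h^{-2}$. Indeed, with $G=\int g\,dx_2$, take $\big(b_0\int_{-\infty}^{x_1}G,\ \int_{-\infty}^{x_2}(g-Gb_0)\big)$.

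Hence (4) gives $|(p,\psi)-p[z,s]|\lesssim\langle|\tau|\rangle_K+Mf(x)$. Finitely many choices of $\tilde a,\tilde b$ determine a polynomial of degree $k-2$. By (3) and equivalence of norms,
$$|p(x)-p[z,s]|\le C\max_\psi|(p-p[z,s],\psi)|.$$
Since also $|q[z,s]|\lesssim Mf(x)$, we obtain
$$|p(x)-w[z,s]|\lesssim\langle|\tau|\rangle_K+Mf(x).\tag{8}$$

### Step 3. From that ball to a fixed ball

Let $\gamma$ be the curve (1) starting at $z$. The triangle containing $z$ has diameter at most $2\Lambda h$, and $B(z,s)\subset\Omega_{2\Lambda h}$. Hence
$$B\big(\gamma(t),\max(t,s/2)/\Lambda\big)\subset\Omega_{2\Lambda^2(t+h)}\qquad(0\le t\le D).\tag{9}$$

Let $r$ range over the numbers $2^{-j}D\ge h$ with $j\ge0$. Call $r$ *free* if $B(z,2r)\subset\Omega_r$. Define
$$w_r=\begin{cases}w[z,r]&\text{if $r$ is free},\\ w[\gamma(r),r/\Lambda]&\text{otherwise}.\end{cases}$$
If $r$ is free, the balls $B(z,r)$ and $B(\gamma(r),r/\Lambda)$ can be moved linearly into each other inside $B(z,2r)$. Combining such moves with (9), we can apply (6) with $A=C\Lambda^2$.

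- At the smallest scale $r$, (6) gives $|w[z,s]-w_r|\lesssim Mf(x)$.
- If $r$ and $2r$ are both free, (7) bounds $|w_r-w_{2r}|$.
- If one of them, say $r'$, is not free, (6) gives $|w_r-w_{2r}|\lesssim\langle f\rangle_{B(x,6Ar')}$.
- The scale $D$ is not free. Put $c_0=w[x_\Omega,D/\Lambda_\Omega]$, which does not depend on $K$. The curve (2) from $\gamma(D)$ keeps distance at least $D/(2\Lambda\Lambda_\Omega)$ from $\partial\Omega$, and $\Omega_D=\overline\Omega$. So (6) gives $|w_D-c_0|\lesssim Mf(x)$.

If $r$ is not free, then $x$ belongs to
$$X_r=\{x\in\Omega\cap\Omega_r:\ B(x,4r)\not\subset\Omega_r\}.$$
Adding the estimates to (8) yields
$$|p(x)-c_0|\lesssim\langle|\tau|\rangle_K+Mf(x)+I_1(x)+I_2(x),\tag{10}$$
where, with sums over all $r=2^{-j}D$, $j\ge 0$,
$$I_1(x)=\sum_rr^{-3}\int_{B(x,5r)\cap\Omega_r}h(y)|\tau(y)|\,dy,\qquad I_2(x)=\sum_r\mathbf 1_{X_r}(x)\,\langle f\rangle_{B(x,6Ar)}.$$

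### Step 4. Summation

The first two terms of (10) have $L^2$ norm at most $C\|\tau\|$. For the others, let $0\le g\in L^2$. By Fubini's theorem,
$$\int gI_1\le C\int|\tau(y)|\,Mg(y)\sum_{r\ge h(y)}\frac{h(y)}r\,dy\le C\|\tau\|\,\|g\|.$$

For $I_2$, let $\mathcal N$ be the set of mesh vertices, and for a small $c=c(\theta,\Omega)$ put
$$Y_r=\{y:\ cr\le\operatorname{dist}(y,\partial\Omega)\le7r\}\cup\{y:\ cr\le\operatorname{dist}(y,\mathcal N)\le7r\}.$$
Then $\sum_r\mathbf 1_{Y_r}\le C$. We claim that $|Y_r\cap B(x,6r)|\ge c'r^2$ for $x\in X_r$.

If $B(x,4r)\not\subset\Omega$, use the ball $B(\gamma(r),r/(2\Lambda_\Omega))$ on the curve (2) from $x$. Otherwise $B(x,4r)$ meets a triangle of diameter greater than $r$. Lemma 8 then gives a vertex-free ball of radius comparable to $r$ inside $B(x,6r)$. The concentric ball of half the radius lies in $Y_r$, because there is a vertex within distance $r$ of $x$. This proves the claim.

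Since $\langle f\rangle_{B(x,6Ar)}\le C\,Mf(y)$ for every $y\in B(x,6r)$, we get
$$\int gI_2\le C\sum_r\int g(x)\,r^{-2}\int_{Y_r\cap B(x,6r)}Mf(y)\,dy\,dx\le C\sum_r\int_{Y_r}Mf\,Mg\le C\|\tau\|\,\|g\|.$$
Thus $\|p-\bar p\|\le\|p-c_0\|_{L^2(\Omega)}\lesssim S_V(p)$. ∎

## 5. Proof of Theorem 2

Constants now depend on $\beta,l,\Omega$. We may assume $\beta\le1$, and we may replace each velocity space by $V_l$. Write $S=S_{V_l}$, and recall that $S(p)\le\|p\|$.

For a Lipschitz function $\varphi$, let $\varphi_{\mathcal T}\in Q$ be its nodal interpolant, or the piecewise constant function given by its values at the barycentres. Then $|\varphi-\varphi_{\mathcal T}|\le h_K\|\nabla\varphi\|_{\infty,K}$ on $K$. On every mesh of $\mathcal F$, the hypothesis gives
$$\beta\|\varphi-\bar\varphi\|\le S(\varphi)+2\|\varphi-\varphi_{\mathcal T}\|.\tag{11}$$

### 5.1 The maximum angle condition

Take a triangle $K$, refine the mesh many times, and rescale so that the small triangles in $K$ have diameter one. After a rigid motion or reflection, they are congruent to the triangle with vertices $(0,0),(1,0),(\sigma,\rho)$, where $0<\sigma\le1/2$. Inside $K$, each line $x_2=j\rho$ consists of edges with endpoints at $x_1\in\mathbb Z+j\sigma$. By refining enough, we may assume that $K$ contains any prescribed bounded set.

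The number $\varepsilon=\rho/\sigma$ is the tangent of an angle at the longest edge. It suffices to bound it from below.

Fix $0\ne\chi\in C_c^\infty(-1,1)$. For $m\ge1$ put
$$F=m\,\chi^{(l)}(x_1/m)\,\chi(x_2/m^2),\qquad\varphi=\partial_1F.$$
Then $\bar\varphi=0$, $\|\varphi\|=cm^{3/2}$, and $\|\varphi-\varphi_{\mathcal T}\|+\|\partial_2F\|\le Cm^{1/2}$. Let $v\in V_l$ with $\|\nabla v\|=1$. Two integrations by parts give
$$|(\varphi,\partial_2v_2)|=|(\partial_2F,\partial_1v_2)|\le Cm^{1/2}.$$

By a partition of unity, write $m^{l+1}\chi(\cdot/m)$ as a finite sum of smooth functions $\chi_i$ supported in open intervals $J_i$ of length $1/4$. Then
$$(\varphi,\partial_1v_1)=-\sum_i\int\chi(x_2/m^2)\,G_i(x_2)\,dx_2,\qquad G_i(x_2)=\int v_1\,\chi_i^{(l+2)}\,dx_1.$$
If $J_i$ misses $\mathbb Z+j\sigma$, then $v_1(\cdot,j\rho)$ is a polynomial of degree at most $l$ on $J_i$, so $G_i(j\rho)=0$. Since $\sigma\le1/2$, consecutive such $j$ differ by at most $\lceil1/(4\sigma)\rceil+1\le2/\sigma$. So the zeros of $G_i$ are at most $2\varepsilon$ apart. Poincaré's inequality between consecutive zeros gives
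$$\|G_i\|_{L^2(-m^2,m^2)}\le2\varepsilon\|G_i'\|_{L^2}\le C(m)\,\varepsilon.$$

Now (11) yields $\beta\le C/m+C(m)\varepsilon$. Choosing $m$ large gives $\varepsilon\ge c(\beta,l)>0$. So all angles in $\mathcal F$ are at most some $\theta<\pi$, and Section 2 applies.

### 5.2 Long triangles are almost rigid

**Lemma 10.** Let $v\in V_l$ with $\|\nabla v\|=1$, extended by zero. Suppose every component of $\mathbb R^2\setminus\Omega$ has diameter at least $R$. Let $E$ be the union of $\mathbb R^2\setminus\Omega$ and all triangles of diameter at least $R$. If $R>16s$, then for every $y$,
$$\operatorname*{osc}_{E\cap B(y,s)}v\le C\,(\log(R/s))^{-1/2}.$$

*Proof.* On the circle $\Gamma_t=\partial B(y,t)$ we have $(\operatorname{osc}_{\Gamma_t}v)^2\le2\pi t\int_{\Gamma_t}|\nabla v|^2$. Integrating against $dt/t$ gives some $t\in(s,\sqrt{sR})$ with $\operatorname{osc}_{\Gamma_t}v\le C(\log(R/s))^{-1/2}$.

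Let $x\in E\cap B(y,s)$. If $x\notin\Omega$, its component of $\mathbb R^2\setminus\Omega$ meets $\Gamma_t$, and $v$ vanishes on that component.

Otherwise $x$ is an endpoint of a segment of length $R/2$ inside one triangle. This segment meets $\Gamma_t$ at a point $x'$. Apply the trace and Poincaré inequalities on a square having the segment as a side. They bound the root mean square deviation of $v$ from a constant along the segment by $C$. Since $v$ is a polynomial of degree at most $l$ there, its derivative along the segment is at most $C/R$. Hence $|v(x)-v(x')|\le Ct/R\le C\sqrt{s/R}$, which suffices. ∎

### 5.3 Every ball can escape

**Lemma 11.** There are $n$ and $L\ge2$ with the following property. Let $\mathcal T\in\mathcal F$, $H>0$, $U=\operatorname{int}\Omega_{LH}$ and $d=\operatorname{dist}(\cdot,\mathbb R^2\setminus U)$. Suppose $B(y,r)\subset U$ and $r\le\min(H,D/L)$. Then there is a curve from $y$, of length at most $10nr$, along which $d\ge e^{-n}r$. Its endpoint $y'$ satisfies $d(y')\ge10r$ or lies in a triangle of diameter in $(H,LH]$.

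*Proof.* In this proof, $c$ and $C$ are independent of $n$, $L$ and the parameter $\varepsilon$ below.

Let $\lambda(x)=\inf\int ds/d$, over curves in $U$ from $y$ to $x$, be the quasihyperbolic distance. Put $\lambda=\infty$ where there is no such curve, and let $G_j=\{\lambda<j\}$. On $G_n$ we have $d\ge e^{-n}r$.

Suppose $G_n$ contains a point that has $d\ge10r$ or lies in a triangle of diameter greater than $H$. Follow a curve with $\int ds/d<n$ towards it, and stop at the first such point. This curve has the required properties, since triangles meeting $U$ have diameter at most $LH$.

We show that the opposite case is impossible. In that case $d<10r$ on $G_n$, and
$$B(y,r/2)\subset G_1\subset G_n\subset B(y,10nr).$$
So for some $1\le j<n$,
$$|G_{j+1}\setminus G_j|\le\eta_n|G_j|,\qquad\eta_n=(400n^2)^{1/(n-1)}-1.$$
Let $\varphi=\min(1,(j+1-\lambda)_+)$. Then
$$|\nabla\varphi|\le\mathbf 1_{G_{j+1}\setminus G_j}/d\le e^n/r,$$
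and $\varphi$ vanishes on all triangles of diameter greater than $H$. For $L$ large in terms of $n$ we have $|G_n|\le|\Omega|/2$, and so $\|\varphi-\bar\varphi\|^2\ge|G_j|/2\ge cr^2$.

Given $\varepsilon\in(0,1)$, refine $\mathcal T$ uniformly $i$ times, where $\varepsilon r/2<2^{-i}H\le\varepsilon r$. We apply (11) on this refined mesh $\mathcal T'$. First,
$$\|\varphi-\varphi_{\mathcal T'}\|\le C\varepsilon e^nnr.$$

Next let $v\in V_l(\mathcal T')$ with $\|\nabla v\|=1$. The set $\mathbb R^2\setminus U$ is the union of $\mathbb R^2\setminus\Omega$ and the triangles of $\mathcal T$ of diameter greater than $LH$. These triangles split into triangles of diameter greater than $L\varepsilon r/2$. The components of $\mathbb R^2\setminus\Omega$ have diameter at least $cD\ge cLr$. For $L$ large, Lemma 10 therefore gives a constant vector $v_0$ with
$$|v-v_0|\le\omega:=C\,(\log(cL\varepsilon/n))^{-1/2}\qquad\text{on }B(y,30nr)\setminus U.$$

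Let $x\in G_n$. A point of $\mathbb R^2\setminus U$ nearest to $x$ lies in a connected subset of $\mathbb R^2\setminus U$ of diameter at least $cLr>40r$. Hence each circle $\partial B(x,t)$ with $d(x)<t<2d(x)$ meets $B(y,30nr)\setminus U$. For such $t$ and any unit vector $\nu$,
$$|v(x)-v_0|\le\omega+\int_{\partial B(x,t)}|\nabla v|+\int_0^{2d(x)}|\nabla v(x+s\nu)|\,ds.$$
Averaging over $t$ and $\nu$ gives $|v(x)-v_0|\le\omega+C\,d(x)\,M|\nabla v|(x)$. Therefore
$$|(\varphi,\operatorname{div}v)|=\Big|\int(v-v_0)\cdot\nabla\varphi\Big|\le C\omega e^nn^2r+C\,|G_{j+1}\setminus G_j|^{1/2}.$$

Dividing (11) by $|G_j|^{1/2}$, we obtain
$$\beta\le C\big(\eta_n^{1/2}+\varepsilon ne^n+\omega n^2e^n\big).$$
Since $\eta_n\to0$, we reach a contradiction by choosing first $n$ large, then $\varepsilon$ small, and then $L$ large. ∎

The *clearance* of a point in a set is its distance to the complement of that set.

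**Lemma 12.** There are $\delta\in(0,\delta_0]$ and $c>0$ such that the following holds for each $K\in\mathcal T\in\mathcal F$, with $h=h_K$ and $W=\Omega_{2Lh}$. There is a point $z_K$ with $B(z_K,\delta h/4)\subset W$. Each $x\in K$ is joined to $z_K$ by a curve of length at most $h/c$ whose clearance in $W$ at arclength $t$ is at least $ct$.

*Proof.* Take $\delta<\min(\delta_0,1/L,1/(20n))$. We first show that one of the tents $\Delta(\pm\delta h)$ lies in $W$.

Otherwise Lemma 6 gives a channel, of width $b=g_+(0)+g_-(0)\in(0,2\delta h)$ on the axis. Its walls have slope at most $2\delta$, so it contains a ball of radius $r=b/4$ centred on the axis. Apply Lemma 11 to this ball with $H=2h$. The resulting curve has length at most $5n\delta h<h/4$ and cannot meet the walls, so it stays in the open channel. There $d\le b<10r$, and all triangles have diameter at most $H$. This contradicts Lemma 11.

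Let $\Delta\subset W$ be such a tent. We use one fact repeatedly: if a convex set contains $x$ and $B(z,s)$, then the point of $[x,z]$ at distance $t$ from $x$ has clearance at least $ts/|x-z|$.

If $\rho\ge\delta h$, let $z_K$ be the incentre of $K$ and use segments. Otherwise let $z_K$ be the incentre of $\Delta$. In both cases the inradius is at least $\delta h/4$. If $\Delta$ lies below $e$, then $K\cup\Delta$ is convex and segments work. They also work if $x\in\Delta$.

In the remaining case, $\Delta$ lies above $e$, $\rho<\delta h$ and $x\in K\setminus\Delta$. Let $u$ be the horizontal distance from the endpoint of $e$ nearer to $x$. Then $2\delta u(x)<x_2\le\rho$. So at this endpoint the slope of $K$ exceeds $2\delta$, and the height of $K$ is at least $\min(2\delta u,\rho/2)$ for $u\le h/2$. Hence $K\cap\Delta$ contains the rectangle
$$\rho/(4\delta)\le u\le\rho/(2\delta),\qquad0\le x_2\le\rho/2.$$
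This rectangle contains a ball $B(z',\rho/4)$ with $|x-z'|\le\rho/\delta$. Go from $x$ to $z'$ inside $K$, and then to $z_K$ inside $\Delta$. On the second leg, the clearance at distance $t'$ from $z'$ is at least $\max(\rho/4-t',\delta t'/4)\ge c\,(\rho/\delta+t')$. ∎

### 5.4 The John condition

Call $(y,r)$ a *station* if $B(y,r)\subset\Omega_{LH}$ with $H=8r/\delta$. By Lemma 12, $(z_K,\delta h_K/4)$ is a station for each $K$.

From a station with $r\le D/L$, apply Lemma 11. If $d(y')\ge10r$, the next station is $(y',10r)$. Otherwise $y'\in K'$ with $H<h_{K'}\le LH$. We then continue along the curve of Lemma 12 to the station $(z_{K'},\delta h_{K'}/4)$. On this last curve, the clearance in $\Omega_{2L^2H}$ is at least $\max(e^{-n}r-t,ct)\ge c'r$.

In both cases the next station has radius $r'\in[2r,Cr]$. It is reached by a curve of length at most $Cr$ with clearance at least $r/C$ in $\Omega_{Cr}$.

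Given $x\in\operatorname{int}K$, first follow the curve of Lemma 12, at unit speed, to the station of radius $r_0=\delta h_K/4$. This part satisfies (1). Then pass from station to station, spending time exactly $Cr_j$ on the leg that starts at radius $r_j$. The radii grow geometrically with bounded ratios, so on that leg $t\le C'r_j$ and $r_j\le C'(t+h_K)$. Hence (1) holds there too.

Once $r_j>D/L$, remain at the station, where (1) holds up to time $D$. Restricting the curve to $[0,D]$ proves Theorem 2. ∎

## 6. The remaining proofs

**Proof of Corollary 3.** We may assume $\mu\ge1$. We show that the curves (2) satisfy (1).

Let $x\in\operatorname{int}K$, $0<t\le D$ and $t'=t+h_K$. The set
$$O=\bigcup_{0<s\le t}B(\gamma(s),s/\Lambda_\Omega)$$
is open and connected, meets $K$, and lies in $\Omega\cap B(x,2t)$. So any triangle meeting $O$ is joined to $K$ by a chain of edge-neighbours that meet $O$.

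Suppose one such triangle has diameter at least $(5\mu^2)^{m-1}t'$. For $1\le i\le m$, let $K_i$ be the first triangle in its chain with diameter at least $(5\mu^2)^{i-1}t'$. Then $h_{K_i}<\mu(5\mu^2)^{i-1}t'$, and so $h_{K_{i+1}}>4\mu h_{K_i}$.

For each $i$, Lemma 8 gives a ball of radius $ct'$ in $B(x,4t')$ that meets only triangles with diameters in $[h_{K_i}/2,\,2\mu h_{K_i}]$. These intervals are disjoint, so the balls are disjoint. Comparing areas gives $m\le C(\theta,\Omega)$.

Thus $\mathcal T$ is $\Lambda$-John with $\Lambda=\max(\Lambda_\Omega,(5\mu^2)^C)$, and Theorem 1 applies. ∎

**Proof of Corollary 4.** Fix $\Lambda$, and take $\varepsilon$ with $\Lambda(\Lambda+2)\varepsilon<1/2$. In the unrefined mesh, take $K\subset[0,\varepsilon]^2$ and $t=\Lambda\varepsilon$. Then (1) would place a ball of radius $\varepsilon$ inside $[0,\varepsilon]^2$. So $\mathcal F$ is not uniformly John, and Theorem 2 gives the first claim.

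Under the weaker inequality, (11) holds for the nodal interpolant with the extra term $\|h\nabla\varphi_{\mathcal T}\|$. Section 5.1 is not needed, since all angles are at most $\pi/2$. The only other use of (11) is in Lemma 11. There, Lemma 9 with $k=1$ bounds the extra term by $C\varepsilon e^nnr$, with the parameter $\varepsilon$ of that proof. This is the bound already used for the interpolation error. So $\mathcal F$ would again be uniformly John, a contradiction. ∎

**Proof of Theorem 5.** We follow Section 4, with constants depending on $k,\mu,\Omega$. By (i) and Lemma 9, the estimates (4) and (5) hold for $p\in P_{k-3}$. Step 1 is unchanged apart from the three-dimensional scaling.

*Step 2.* Let $\rho$ be the height of $K$ over the face in (ii). Then $|K|$ is comparable to $h^2\rho$. By convexity, $K$ contains a right cylinder over that face, of radius $h/(2\mu)$ and height $\rho/(4\mu)$.

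Since $\Omega$ is Lipschitz, there is a cone of unit directions $\nu$, of fixed aperture, such that $y+t\nu\in\Omega$ for $0\le t\le cD$ and all $y\in\Omega$ within distance $cD$ of the centre of the cylinder. Choose $\nu$ in this cone making an angle at least $c$ with the face.

Use coordinates centred in the cylinder, with two orthonormal axes parallel to the face and the third along $\nu$. They have bounded distortion. For a small $c'$,
$$R_1=[-c'h,c'h]^2\times[0,c'\rho]\subset K,\qquad R_2=[-c'h,c'h]^2\times[0,c'h]\subset\Omega,$$
and $K\subset[-Ch,Ch]^2\times[-C\rho,C\rho]$. By (iii), $R_2\subset\Omega_{Ch}$.

The proof of (8) now applies with $\psi=a(x_1,x_2)b(x_3)$. The term $a(b-b_0)$ is integrated in $x_3$. The smooth mean-zero remainder on $R_2$ is written as a divergence by integrating in one variable at a time.

*Step 3.* By (iii), the curves (2) satisfy (1) with $\Lambda=C(\mu,\Omega)$. Call $r$ free if $B(z,2r)\subset\Omega$. Then $B(z,2r)\subset\Omega_{5\mu r}$ by (iii). So (7) holds with the factor $r^{-4}$ and the domain of integration $B(z,Cr)\cap\Omega_{5\mu r}$.

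*Step 4.* The bound for $I_1$ is unchanged, because $\sum_{r\ge h(y)/(5\mu)}h(y)/r\le10\mu$. A scale that is not free now satisfies $B(x,4r)\not\subset\Omega$. The bound for $I_2$ therefore needs only the boundary case of the claim in Step 4, which uses (2) and not Lemma 8. ∎
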